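# A Continuum of Coupling Scaling Factors for Period Doubling in Four-Dimensional Volume-Preserving Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two coupled area-preserving maps at the zero-coupling critical point of period doubling. For in-phase orbits, the coupling is known numerically to scale with two real factors, $\delta_2=-4.4038\dots$ and $\delta_3=1.8505\dots$. We treat orbits with an arbitrary phase lag between the two maps, and prove that the scaling factor depends on the binary digits of the lag. It never exceeds $|\delta_2|$, and it is strictly smaller for almost every lag. For a lag of one third of the period, a two-term scaling law holds with a new complex conjugate pair $\delta_*,\bar\delta_*$, where $\delta_*$ lies within $0.42$ of $1.017+2.654i$. Every number between $|\delta_*|$ and $|\delta_2|$ is the scaling factor of some lag. The proofs use published enclosures of the two-dimensional fixed map and estimates that can be checked by hand.

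---

Period-doubling cascades of area-preserving maps accumulate at the universal rate $\delta_1=8.721\dots$ [1]. This behavior is governed by a fixed map of the doubling transformation. Its existence and hyperbolicity were proved with computer assistance by Eckmann, Koch, and Wittwer [2], and further rigorous bounds were obtained in Refs. [3–6].

Much less is established in four dimensions. For two symmetrically coupled area-preserving maps, numerical studies [7,8] and a truncated renormalization [9] revealed infinitely many critical points. At the zero-coupling point, Kim [10] found numerically that the slope of a stability index with respect to the coupling obeys a two-term scaling law with the factors $\delta_2$ and $\delta_3$. Many coupled maps were treated in Ref. [11]. These results concern in-phase orbits. However, two uncoupled maps of period $2^n$ have $2^n$ joint orbits, distinguished by their phase lag, and only one is in phase. Such coexisting orbits are familiar in dissipative systems [12], but we know of no scaling theory for their dependence on the lag.

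In this paper we remove the in-phase restriction. We show that the coupling is renormalized by a product of two linear operators, chosen according to the digits of the lag. One operator gives the in-phase scaling, and the other has a dominant complex pair of eigenvalues. Mixing them produces a continuum of scaling factors at the same critical point. Digit-indexed products are standard in the theory of subdivision schemes [13], and the binary coding of orbits is that of Ref. [6].

A reversible area-preserving map is specified by a generating function $s(x,y)$ with $\partial_1s$ symmetric. We couple two copies as follows:

$$
\begin{aligned}
s(x_{t-1},x_t)+s(x_{t+1},x_t)&=c\,g(x_t,y_t),\\
s(y_{t-1},y_t)+s(y_{t+1},y_t)&=c\,g(y_t,x_t).
\end{aligned}\tag{1}
$$

Here $g$ is any smooth function, and $g=(y-x)/2$ is called the linear coupling. Equation (1) describes a momentum kick followed by the two uncoupled maps, so it preserves volume. The model of Ref. [10] has $s=x-(1-ay^2)/2$.

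Until the last part of the paper, $s$ is the generating function of the fixed map, normalized by $s(0,0)=1$. We use four known facts.

(i) There is a symmetric analytic function $z=z(x,y)$ with $z(0,1)=1$ such that [2,4]

$$
s(\lambda x,z)+s(\lambda y,z)=0,\qquad \mu\,s(x,y)=s(z,\lambda y).\tag{2}
$$

(ii) We have $-0.24888<\lambda<-0.24887$ and $0.061107<\mu<0.061113$. The map has a fixed point $x_*\in(0.5776,0.5777)$ with a multiplier $\Lambda\in(-2.0577,-2.0575)$ [2,3].

(iii) We have $s=s_0+\sum\sigma_{ij}x^iy^j$ with $\sum|\sigma_{ij}|1.75^{i+j}\le0.003686$, where $s_0$ is a polynomial tabulated in Ref. [4]. We need only $\partial_1s_0(0,1)=-0.97395\dots$ and, with rounded coefficients,

$$
\begin{aligned}
10^3\partial_1\partial_2s_0={}&58.733-11.260y+1.688y^2-x(11.874-3.656y+0.776y^2)\\
&+x^2(1.828-0.800y+0.221y^2)-x^3(0.259-0.147y+0.050y^2)\\
&+x^4(0.035-0.025y+0.010y^2)-x^5(0.005-0.004y+0.002y^2).
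\end{aligned}\tag{3}
$$

(iv) The stable spectral radius of the doubling transformation is $|\lambda|<1/4$ [4,5].

These enclosures were computed in two slightly different function spaces. As in Ref. [6], we take them to describe the same fixed map.

By Eq. (2), the uncoupled map has orbits $P^m$ of period $2^m$ given by

$$
P^0_t=x_*,\qquad P^{m+1}_{2t}=\lambda P^m_t,\qquad P^{m+1}_{2t+1}=z(P^m_t,P^m_{t+1}).\tag{4}
$$

They satisfy $P^m_{-t}=P^m_t$, and all have multipliers $\Lambda^{\pm1}$. At $c=0$, Eq. (1) has the orbits $(P^n_t,P^n_{t+k})$, where the lag $k$ is taken modulo $2^n$. A lag modulo $2^n$ has two descendants modulo $2^{n+1}$. A period-doubling sequence is therefore labeled by a 2-adic integer $k\in\mathbb Z_2$. For example, $k=1/3$ gives the lags $1,3,3,11,11,43,\dots$, about one third of the period forward or backward.

For small $c$ the orbit persists, and its double multiplier $\Lambda$ splits into $\Lambda_1$ and $\Lambda_2$. With the stability indices $\rho_i=\Lambda_i+\Lambda_i^{-1}$, define

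$$
(\rho_1-\rho_2)^2=c^2\Delta_n(k)^2+O(c^3),\qquad
\delta(k)=\limsup_{n\to\infty}|\Delta_n(k)|^{1/n}.\tag{5}
$$

If $k=0$ and $g(x,x)=0$, then $\Delta_n$ is, up to sign, the slope studied in Ref. [10].

Our results are as follows. There are constants $\delta_2$ and $\delta_*$, independent of $g$, with

$$
-4.57\le\delta_2\le-4.25,\qquad|\delta_*-(1.017+2.654i)|\le0.42,\tag{6}
$$

and a factorization $\Delta_n^2=\Delta_n^+\Delta_n^-$ with these properties.

**(A)** For every lag, $\delta(k)\le|\delta_2|$. For almost every lag (independent fair digits), $\delta(k)\le3.9$.

**(B)** If $k$ is rational with odd denominator, then $\Delta_n^\pm$ is a finite sum of terms $n^jx^n$ with constant coefficients, plus $O(1.3^n)$. The possible factors $x$ do not depend on $g$.

**(C)** For $k=1/3$,

$$
\Delta_n^\pm=C_\pm\delta_*^{\,n}+\bar C_\pm\bar\delta_*^{\,n}+O(2.4^n).\tag{7}
$$

If $C_+C_-\ne0$, then $\delta(1/3)=|\delta_*|>2.42$.

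**(D)** If $\delta(0)=|\delta_2|$, then every number in $[\,|\delta_*|,|\delta_2|\,]$ equals $\delta(k)$ for some $k$.

The conditions in (C) and (D) hold for the linear coupling, and each fails only on a proper linear subspace of couplings.

We begin the proof with the stability analysis. Put $b=-\partial_1s$ and $\beta^m_t=\ln b(P^m_t,P^m_{t+1})$. Differentiating Eqs. (2) and (4) shows that a solution $\Xi$ of the linearized equation along $P^m$ gives a solution $\xi$ along $P^{m+1}$:

$$
\xi_{2\tau}=\lambda\Xi_\tau,\qquad\xi_{2\tau+1}=\mu(p_\tau\Xi_\tau+q_\tau\Xi_{\tau+1}),\tag{8}
$$

$$
\ln p_\tau=\beta^m_\tau-\beta^{m+1}_{2\tau+1},\qquad\ln q_\tau=\beta^m_\tau-\beta^{m+1}_{2\tau}.\tag{9}
$$

Applying Eq. (8) $n$ times to $\Lambda^{\pm\tau}$ gives Floquet solutions $\xi^\pm$ along $P=P^n$, with $\xi^-_t=\xi^+_{-t}$. By Eq. (9), each step multiplies their Wronskian by $\lambda\mu$. Hence

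$$
W\equiv-b(P_t,P_{t+1})(\xi^-_t\xi^+_{t+1}-\xi^-_{t+1}\xi^+_t)=-(\lambda\mu)^nb_*(\Lambda-\Lambda^{-1}),
$$

where $b_*=b(x_*,x_*)$.

Choose an integer representative of $k$. We seek a solution of the coupled variational equation of the form $e^{c\omega t/2^n}(A\xi^+_t,B\xi^+_{t+k})$, plus an $O(c)$ term with the same multiplier. Multiply the two equations by $\xi^-_t$ and $\xi^-_{t+k}$ and sum over a period. At first order,

$$
\omega WA=\Theta A+\Sigma_+B,\qquad\omega WB=\Sigma_-A+\Theta'B,
$$

where $\Theta,\Theta'$ come from the diagonal blocks and

$$
\Sigma_\pm=\sum_{t=0}^{2^n-1}\partial_2g(P_t,P_{t+k})\,\xi^\mp_t\xi^\pm_{t+k}.\tag{10}
$$

We substituted $t\to-t-k$ to bring $\Sigma_-$ to this form.

The transformation $(x_t,y_t)\to(y_{-t-k},x_{-t-k})$ preserves Eq. (1) and the unperturbed orbit, and hence the continued orbit. It exchanges $\xi^+$ with $\xi^-$, and it exchanges the two diagonal blocks, which are symmetric operators. Thus $\Theta=\Theta'$. The two values of $\omega$ then differ by $2\sqrt{\Sigma_+\Sigma_-}/W$, which gives

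$$
\Delta_n^2=4b_*^{-2}(\lambda\mu)^{-2n}\,\Sigma_+\Sigma_-.\tag{11}
$$

We next show that the weights $p,q$ are close to one. Let $D$ be the convex set

$$
-0.26\le x,y\le1.02,\qquad0.72\le\sigma\equiv x+y\le1.16,
$$

on which $-0.27\le xy\le0.34$. On $D$, the expression (3) differs from $58.733-11.26\sigma+1.688\sigma^2$ by an amount between $-1.5$ and $0.8$, by a termwise estimate. The mixed derivative of $x^iy^j/1.75^{i+j}$ is at most $0.444$ in modulus. By (iii) and the symmetry of $b$, both partial derivatives of $b$ therefore lie in $[-0.054,-0.044]$ on $D$.

For a point of $D$ with $x\le y$, the step from $(0,1)$ satisfies $-0.28\le dx+dy\le0.16$ and $|dx|+|dy|\le1$. Since $b(0,1)>0.9718$, it follows that $b>0.958$ on $D$, and that $\ln b$ varies there by less than $0.033$.

Equation (2) gives $\partial_1z=\mu\,b(x,y)/b(z,\lambda y)$, and similarly for $\partial_2z$. Follow the same step from $(0,1)$. As long as $(\lambda x,z)$ and $(\lambda y,z)$ stay in $D$, both derivatives lie in $[0.967\mu,1.034\mu]$, so $0.98<z<1.012$. This puts those two points in the interior of $D$, so by continuity the bounds hold on all of $D$. Consequently every pair $(P^m_t,P^m_{t+1})$ lies in $D$, and

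$$
0.967\le p,q\le1.034.\tag{12}
$$

Let $\Omega$ be the set of triples $(m,t,a)$, where $m=0,1,\dots,\infty$, and $t$ and $a$ are residues modulo $2^m$ with $a$ even. For $m=\infty$ they are 2-adic integers. Call two triples $\nu$-close if both have $m\ge\nu$ and their $t$ and $a$ agree modulo $2^\nu$. For a function $F$ on $\Omega$, let ${\rm var}_\nu F$ be its largest difference over $\nu$-close pairs, and put

$$
[F]=\sup_{\nu\ge0}4^\nu\,{\rm var}_\nu F.
$$

Since $2(1.034)\mu<|\lambda|<1/4$, Eq. (4) gives ${\rm var}_\nu P\le1.28\times4^{-\nu}$. In particular, $P^\infty$ exists as a limit.

For $m\ge1$, each pair $(P_t,P_{t+1})$ is $(\lambda X,z(X,X'))$ or its transpose, with $(X,X')\in D$. The two partial derivatives of $\ln b$ have the same sign and modulus between $0.044$ and $0.0564$, while $\lambda$ and $\mu$ have opposite signs. Hence, for $\nu\ge1$,

$$
{\rm var}_\nu\beta\le0.0564\,(|\lambda|+0.067\mu)\times1.28\times4^{1-\nu}\le0.0183\times4^{1-\nu}.\tag{13}
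$$

By the symmetry of $b$, the number $0.0183$ also bounds the total oscillation of $\beta$ for $m\ge1$. Equations (9), (12), and (13) give

$$
[p],[q]\le0.094.\tag{14}
$$

We now renormalize the sums (10). Let $\mathcal B$ be the space of real $h=(h_{-1},h_0,h_1,h_2)$ on $\Omega$, with norm $\sum_j(\sup|h_j|+[h_j])$. To $h$ we associate the bilinear form

$$
\sum_t\sum_jh_j(t,a)\,\xi_t\,\eta_{t+a+j}.
$$

Substitute Eq. (8) for both $\xi$ and $\eta$. The result is $\lambda\mu$ times a form of the same kind, one level lower, with $\alpha=a/2$ in place of $a$. Its coefficients $(Lh)_J(\tau,\alpha)$ are the sums of the contributions in Table I, where $\kappa=\mu/\lambda=-0.24555\pm0.00003$.

If $\alpha$ is odd, we reverse time to make it even. This defines two operators on $\mathcal B$:

$$
(\mathcal Rh)_J(\tau,\alpha)=(Lh)_J(\tau,\alpha),\qquad
(\mathcal Sh)_J(\tau,\alpha)=(Lh)_{1-J}(-\tau,-1-\alpha).\tag{15}
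$$

Thus we apply $\mathcal R$ and replace $a$ by $a/2$ when $a/2$ is even. Otherwise we apply $\mathcal S$ and replace $a$ by $-1-a/2$. The inverse branches $a\to2a$ and $a\to-2-2a$ are 2-adic contractions, so every infinite word in $\mathcal R,\mathcal S$ belongs to exactly one even $a$. The words $\mathcal R^\infty$ and $\mathcal S^\infty$ belong to $a=0$ and $a=-2/3$.

Write $k=a+j_0$ with $j_0\in\{0,1\}$. Let $h^{(0)}$ have the single nonzero component $h_{j_0}=\partial_2g(P_t,P_{t+a+j_0})$. Let $h^{(n)}$ be its image under the first $n$ letters of the word of $a$. After $n$ steps we reach the single point $o\in\Omega$ with $m=0$, where the solutions are $\Lambda^{\pm\tau}$. Time reversal only exchanges $\Sigma_+$ and $\Sigma_-$, and the powers of $\Lambda$ due to the remaining lag cancel in their product. Hence Eq. (11) becomes

$$
\Delta_n^2=\Delta_n^+\Delta_n^-,\qquad\Delta_n^\pm=\frac2{b_*}\Phi_\pm(h^{(n)}),\qquad\Phi_\pm(h)=\sum_jh_j(o)\Lambda^{\pm j}.\tag{16}
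$$

To estimate $L$, fix a line $m=\infty$, $a={\rm const}$ in $\Omega$. Let $v_j$ be the mean of $h_j$ over $t$ on this line, let $d_j$ be the mean of $(-1)^th_j$, and put $r_j=[h_j]$. Then $|d_j|\le r_j/2$ and $|h_j-v_j|\le r_j$ everywhere. Changing the line changes $v_j$ by at most $r_j/4$.

**Table I.** Contributions of $h_j$ to $(Lh)_J$. Here $h^0=h_j(2\tau,2\alpha)$, $h^\pm=h_j(2\tau\pm1,2\alpha)$, $p'_i=p_{\tau+\alpha+i}$, and $q'_i=q_{\tau+\alpha+i}$. The symbols $v,d,r$ refer to $h_j$. The means, taken on the line $\alpha$, have errors of at most $0.01r+0.0004|v|$.

| $j\to J$ | contribution | mean | bound on $[\,\cdot\,]$ | bound on alternating mean |
|---|---|---|---|---|
| $2i\to i$ | $\kappa^{-1}h^0+\kappa p_\tau p'_ih^++\kappa q_{\tau-1}q'_{i-1}h^-$ | $\kappa^{-1}(v+d)+2\kappa(v-d)$ | $1.25r+0.1\lvert v\rvert$ | $0.59r+0.01\lvert v\rvert$ |
| $2i\to i+1$ | $\kappa p_\tau q'_ih^+$ | $\kappa(v-d)$ | $0.115r+0.05\lvert v\rvert$ | $0.04r+0.005\lvert v\rvert$ |
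| $2i\to i-1$ | $\kappa q_{\tau-1}p'_{i-1}h^-$ | $\kappa(v-d)$ | $0.115r+0.05\lvert v\rvert$ | $0.04r+0.005\lvert v\rvert$ |
| $2i+1\to i$ | $p'_ih^0+q_{\tau-1}h^-$ | $2v$ | $0.71r+0.19\lvert v\rvert$ | $0.28r+0.02\lvert v\rvert$ |
| $2i+1\to i+1$ | $q'_ih^0+p_\tau h^+$ | $2v$ | $0.71r+0.19\lvert v\rvert$ | $0.28r+0.02\lvert v\rvert$ |

Each term in Table I is a constant times $\varphi u$, where $u$ is $h^0$ or $h^\pm$ and $\varphi$ is a product of at most two weights. Doubling takes $\nu$-close points to $(\nu+1)$-close points, so

$$
[\varphi u]\le\tfrac14r\sup\varphi+[\varphi]\sup|h_j|.\tag{17}
$$

With Eqs. (12) and (14), this gives the fourth column.

For the other columns, note that $\beta^\infty_t=\beta^\infty_{-1-t}$. Hence $\beta^\infty$ has equal means on even and odd sites. By Eqs. (9) and (13), $\ln p$ and $\ln q$ then have mean zero, modulus at most $0.0183$, and alternating mean at most $0.00915$. For one weight (two weights) it follows that, on a line,

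- $|\varphi-1|\le0.0185\ (0.0373)$;
- the mean of $\varphi-1$ is at most $0.0002\ (0.0007)$ in modulus;
- the alternating mean of $\varphi$ is at most $0.0094\ (0.019)$ in modulus.

The function $u$ has mean $\bar u=v\pm d$, oscillation at most $r/4$, and hence alternating mean at most $r/8$. The decomposition $\varphi u=u+(\varphi-1)\bar u+(\varphi-1)(u-\bar u)$ now gives the third and fifth columns.

We shall use the following form of the standard cone criterion. Let $M$ be a bounded operator on $\mathcal B$, let $Z$ be a real-linear map to $\mathbb R$ or $\mathbb C$, and let $Y$ be a seminorm. Suppose that $|Z|+Y$ is an equivalent norm and that $Z$ is a bijection on $E_0=\{Y=0\}$. Put $K=\{Y\le|Z|\}$, and assume for some $\gamma_-<\gamma_+$ that

1. $MK\subset K$, and $\|M^nh\|\ge{\rm const}\,\gamma_+^n\|h\|$ on $K$;
2. $Y(Mh)\le\gamma_-Y(h)$ whenever $h\notin K$.

Then there is an invariant splitting $\mathcal B=E\oplus E'$ with $E\subset K$, $\dim E=\dim E_0$, and $K\cap E'=\{0\}$. The eigenvalues on $E$ have modulus at least $\gamma_+$, and $\|M^n|_{E'}\|=O(\gamma_-^n)$.

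To see this, let $E'$ consist of the vectors with $\|M^nh\|=O(\gamma_-^n)$. These are exactly the vectors whose orbits avoid $K\setminus\{0\}$, so the bound is uniform and $E'$ is closed. Given $h$, choose $h_n\in h+E_0$ with $Z(M^nh_n)=0$. The first $n$ iterates of $h_n$ avoid $K\setminus\{0\}$, so the $h_n$ are bounded and have a limit point in $E'$. Thus $\mathcal B=E_0\oplus E'$. By assumption 1, the eigenvalues on $\mathcal B/E'$ have modulus at least $\gamma_+$, and $E$ is the corresponding spectral subspace. Finally, $M^nE_0\to E$, so $E\subset K$.

We first apply this criterion to $\mathcal R$, taking means on the invariant line $a=0$. Put

$$
U=v_0-0.312(v_{-1}+v_1)-0.283v_2,
$$

and let $Y_R$ be the weighted sum specified in Table II. The third column of Table I gives

$$
|U(\mathcal Rh)+4.41U(h)|\le1.89r_0+0.67r_2+0.014(r_{-1}+r_1)+0.002\sum_j|v_j|.
$$

Add $Y_R(\mathcal Rh)$, estimate it by Table I, and eliminate $|v_0|$ using the definition of $U$. The coefficient of $|U|$ is then below $0.16$, and the others are bounded in Table II.

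**Table II.** The estimate for $\mathcal R$.

| quantity | $\lvert v_{\pm1}\rvert$ | $\lvert v_2\rvert$ | $r_{\pm1}$ | $r_0$ | $r_2$ |
|---|---|---|---|---|---|
| weight in $Y_R$ | 0.125 | 0.2 | 0.18 | 0.75 | 0.33 |
| resulting coefficient | 0.48 | 0.75 | 0.68 | 2.91 | 1.28 |

Each coefficient is less than $3.9$ times its weight, so

$$
|U(\mathcal Rh)+4.41U(h)|+Y_R(\mathcal Rh)\le0.16|U(h)|+3.9Y_R(h).\tag{18}
$$

Thus one step takes $|U|-Y_R$ to at least $4.25|U|-3.9Y_R$. The criterion applies with $\gamma_+=4.25$ and $\gamma_-=4.06$, and we obtain a simple dominant eigenvalue $\delta_2$. Inserting its eigenvector $f$ in Eq. (18) gives $|\delta_2+4.41|\le0.16$. If $\psi$ is the left eigenvector with $\psi(f)=1$, then

$$
\mathcal R^l=\delta_2^{\,l}\,\big(f\psi+O(0.96^l)\big).\tag{19}
$$

The constant vector $(0,1,0,0)$ lies in the cone, and $\mathcal R$ preserves the condition $h_2=0$. Hence $f_2=0$. For $f$, put $v=\max|v_{\pm1}|$ and $r=\max r_{\pm1}$. The eigenvalue equation and Table I give

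$$
\begin{aligned}
3r_0&\le0.1|v_0|+1.42r+0.38v,\\
3.54r&\le0.05|v_0|+0.115r_0+0.19v,\\
6.249v&\le0.246|v_0|+0.133r_0+0.01r.
\end{aligned}
$$

We may therefore normalize $v_0=1$, and then

$$
r_0\le0.048,\qquad r\le0.018,\qquad v\le0.041.\tag{20}
$$

In particular $\Phi_\pm(f)>0.79$. By Eq. (16), $\delta(0)=|\delta_2|$ exactly when $\psi(h^{(0)})\ne0$. This holds for the linear coupling, whose $h^{(0)}$ lies in the cone. So $\delta_2$ is the dominant in-phase factor measured in Ref. [10].

We can now prove (A). The substitution behind Table I is valid for arbitrary sequences. Applied to $(0,1,0,0)$ with $a=0$, it shows that $n$ steps of Eq. (8) multiply $\sum\xi_t^2$ by at most $O(|\lambda\mu\delta_2|^n)$. For $0\le k<2^n$, the sums (10) depend only on the initial values $\Xi_0,\Xi_1,\Xi_2$, so the others may be set to zero. The Schwarz inequality and Eq. (11) give $\Delta_n(k)=O(|\delta_2|^n)$, uniformly in $k$.

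For typical lags, consider $N=\sum|\Xi_\tau|$ and $N_1=\sum|p_\tau\Xi_\tau+q_\tau\Xi_{\tau+1}|$. After one step of Eq. (8) they become

$$
N'=|\lambda|N+\mu N_1,\qquad
N_1'\le2\big(1.034|\lambda|-0.967^2\mu+1.034^2\mu\big)N\le0.532N.
$$

Hence $\sum|\xi_t|=O(0.344^n)$. Summing Eq. (10) over $k$ and using $2|\Sigma_+\Sigma_-|^{1/2}\le|\Sigma_+|+|\Sigma_-|$, we find

$$
2^{-n}\sum_{k=0}^{2^n-1}|\Delta_n(k)|=O\!\left(\Big(\frac{0.344^2}{2|\lambda\mu|}\Big)^n\right)=O(3.891^n).
$$

Markov's inequality and the Borel–Cantelli lemma give $\delta(k)\le3.9$ almost everywhere.

For (B), note that the word of a rational lag is eventually periodic. Let $M$ be the product over one period, of length $l$. By Eq. (17), each letter multiplies $\sum_j[h_j]$ by at most $1.29$, apart from a term bounded by the supremum norm. The unit ball of $\mathcal B$ is totally bounded in the supremum norm. Hennion's theorem [14] states that, under these two conditions, the essential spectral radius of $M$ is at most $1.29^l$. So $M$ has finitely many eigenvalues of modulus at least $1.3^l$, each of finite multiplicity. Their $l$th roots are the factors in (B).

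We turn to $\mathcal S$, taking means on the invariant line $a=-2/3$. Put $\zeta=1.017+2.654i$ and

$$
Z=(-1.174+0.085i)v_{-1}+(-0.492+1.327i)v_0+v_1-(1.709+1.516i)v_2.
$$

Solving for the two middle means gives, with rounded coefficients,

$$
\begin{aligned}
v_0&=0.7536\,{\rm Im}Z-0.0641v_{-1}+1.1424v_2,\\
v_1&={\rm Re}Z+0.3708\,{\rm Im}Z+1.1425v_{-1}+2.2711v_2.
\end{aligned}\tag{21}
$$

By Table I, with the output indices reversed,

$$
|Z(\mathcal Sh)-\zeta Z(h)|\le4.13|d_0|+5.04|d_2|+\sum_j\big\{0.005|v_j|+w_j(0.01r_j+0.0004|v_j|)\big\},\tag{22}
$$

where $(w_{-1},w_0,w_1,w_2)=(3.29,4.71,2.42,3.60)$.

Let $Y_S$ be the largest ratio of the eight quantities in Table III to their scales. If $\max(|Z|,Y_S)\le1$, Eq. (21) gives $|v_0|\le0.893$ and $|v_1|\le1.357$. Table I then gives the last row of Table III.

**Table III.** The estimate for $\mathcal S$.

| quantity | $\lvert v_{-1}\rvert$ | $\lvert v_2\rvert$ | $r_{-1}$ | $r_0$ | $r_1$ | $r_2$ | $\lvert d_0\rvert$ | $\lvert d_2\rvert$ |
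|---|---|---|---|---|---|---|---|---|
| scale | 0.015 | 0.12 | 0.005 | 0.3 | 0.44 | 0.04 | 0.08 | 0.008 |
| bound for $\mathcal Sh$ | 0.032 | 0.273 | 0.011 | 0.712 | 1.052 | 0.086 | 0.192 | 0.019 |

Each bound is at most $2.4$ times its scale, and the right side of Eq. (22) is below $0.42$. Therefore

$$
Y_S(\mathcal Sh)\le2.4\max(|Z|,Y_S),\qquad|Z(\mathcal Sh)-\zeta Z(h)|\le0.42\max(|Z|,Y_S).\tag{23}
$$

Since $|\zeta|>2.842$, the criterion applies with $\gamma_+=2.42$ and $\gamma_-=2.4$. It yields an invariant plane $E_S$ and a complement $E'_S$. In the coordinate $Z$ on $E_S$, the operator $\mathcal S$ differs from multiplication by $\zeta$ by a map of norm at most $0.42$. That multiplication is a normal operator, so the eigenvalues of $\mathcal S$ on $E_S$ lie within $0.42$ of $\zeta$ or $\bar\zeta$. They are thus a nonreal pair $\delta_*,\bar\delta_*$. This proves Eqs. (6) and (7).

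It remains to show that the amplitudes do not vanish. On $E_S$ we have $Y_S\le|Z|$. Using Eq. (21) and $|h_j(o)-v_j|\le r_j$, we find for the vectors of $E_S$ with $Z=1$ and $Z=-0.6+0.8i$, respectively,

$$
|\Phi_+|\ge2.05-0.13-1.38>0,\qquad\Phi_-\ge0.75-0.08-0.54>0.
$$

In each estimate the first subtracted term comes from $v_{-1}$ and $v_2$, and the second from the $r_j$. Neither functional vanishes on the plane, so $C_+C_-\ne0$ unless $h^{(0)}\in E'_S$. For the linear coupling, $h^{(0)}=(0,0,\frac12,0)$ lies in the cone and hence not in $E'_S$. When $C_+C_-\ne0$,

$$
\Delta_n(1/3)^2=|\delta_*|^{2n}\big[A_0+A_1\cos(2n\arg\delta_*+\theta_0)+o(1)\big],\qquad A_1>0,
$$

with $60^\circ<\arg\delta_*<78^\circ$. This completes (C). Unlike the in-phase slopes, these slopes do not follow a one-term law even to leading order.

To prove (D), we need two facts that connect the splittings of $\mathcal R$ and $\mathcal S$.

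First, $f\notin E'_S$. On the line $a=-2/3$, Eq. (20) gives $|v_0-1|\le0.012$, $|v_{\pm1}|\le0.046$, and $|d_0|\le0.024$, so $|Z(f)|\ge1.307$. Equation (22) and Table I then give $|Z(\mathcal Sf)|>3.5$ and $Y_S(\mathcal Sf)<3$. Thus $\mathcal Sf$ lies in the cone of $\mathcal S$.

Second, $\psi$ does not vanish on $E_S$. Take the vector of $E_S$ with $Z=-0.6+0.8i$. On the line $a=-2/3$, Eq. (21) gives $U\ge0.668$ and $|v_1|\le0.594$. Moving to the line $a=0$ changes each $v_j$ by at most $r_j/4$, after which $U>0.55$ and $Y_R<0.44$. Thus this vector lies in the cone of $\mathcal R$.

Together these facts give

$$
\chi_u\equiv\psi(\mathcal S^uf)={\rm Re}(C\delta_*^{\,u})+O(2.4^u),\qquad C\ne0.
$$

Because $\delta_*$ is not real, there is an $\epsilon>0$ such that, of any two consecutive large integers, at least one satisfies $|\chi_u|\ge\epsilon|\delta_*|^u$. Call such an integer good.

Suppose that $h=x(f+h')$ with $\|h'\|\le\eta$. By Eq. (19),

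$$
\mathcal R^l\mathcal S^uh=x\,\delta_2^{\,l}\Big[\big(\chi_u+O(\eta|\delta_*|^u)\big)f+O(0.96^l|\delta_*|^u)\Big].
$$

Fix $\eta$ small, and take $u$ good and $l$ large. Then the image has the same form as $h$, with $|x|$ multiplied by $|\delta_2|^l|\delta_*|^u$ up to a factor bounded above and below.

Given $\theta\in[0,1]$, choose $l_i\to\infty$ and good $u_i\to\infty$ such that $l_i+u_i=i+O(1)$ and $u_i/i\to\theta$. Let $k$ be the even lag whose word consists of a long initial run of $\mathcal R$, followed by alternating runs of $u_i$ letters $\mathcal S$ and $l_i$ letters $\mathcal R$, starting from a large $i$. Since $\psi(h^{(0)})\ne0$, the initial run brings $h^{(0)}$ to the required form.

The first $n$ letters contain $O(\sqrt n)$ runs, each of length $O(\sqrt n)$. Therefore

$$
\|h^{(n)}\|\le\big(|\delta_*|^\theta|\delta_2|^{1-\theta}\big)^ne^{o(n)}
$$

for all $n$, and this size is attained at the end of each run of $\mathcal R$. At those times $|\Phi_\pm(h^{(n)})|$ is comparable to $\|h^{(n)}\|$, because $\Phi_\pm(f)\ne0$. Hence $\delta(k)=|\delta_*|^\theta|\delta_2|^{1-\theta}$, which proves (D).

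Finally, we show that (A), (C), and (D) are universal. Let the uncoupled map lie on the local stable manifold, at a small distance $\varepsilon$ from the fixed map. By (iv), its $i$th renormalization is within $O(\varepsilon4^{-i})$ of the fixed map. Its orbits satisfy Eq. (4) with correspondingly perturbed $\lambda$, $z$, and $x_*$. That recursion contracts differences by $1/4$ in the supremum norm. In the seminorm it contracts them by $0.997$, up to a multiple of the supremum norm. Hence the orbits, the weights, and the operators used at step $i$ differ from ours by $O(\varepsilon4^{-i})$, and the functionals in Eq. (16) differ by $O(\varepsilon4^{-n})$.

These errors are summable, so the growth bounds used for (A) persist. Since $|\delta_*|/4<2.4$, variation of constants gives Eq. (7) again. The amplitudes change by $O(\varepsilon)$, as does the in-phase amplitude, so they remain nonzero for the linear coupling. In (D), the errors after the initial run are absorbed in $\eta$. Thus the same $\delta_2$ and $\delta_*$ apply.

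The enclosures (6) are probably far from sharp. Setting $p=q=1$ reduces $\mathcal R$ on constant vectors to a $4\times4$ matrix with eigenvalues $2$, $\kappa$, and approximately $-4.410$ and $1.847$. The last two agree with the values in Ref. [10] to about $0.2\%$. The same approximation gives $\delta_*\approx1.02+2.65i$ and $|\delta_*|\approx2.84$, but only Eq. (6) is proved. We have not obtained a lower bound on $\delta(k)$ for typical lags. Our results are of first order in the coupling, and we have not proved that the Hénon family itself is attracted to the fixed map.
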